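\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\sc Bifurcation from the essential spectrum,\\ with and without branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract:}
We study small solutions of $-\Delta\psi-\lambda\psi=a(x)|\psi|^{p-1}\psi+b(x)|\psi|^{q-1}\psi$ in $\R^N$ as $\lambda\to0^-$. Positive solutions exist for every small $\lambda<0$ if the coefficients are asymptotically periodic and $a$ has positive mean. For $N\le2$ they may be asymptotically almost periodic. No sign, size, decay rate or nondegeneracy condition is imposed on the perturbation. Under the hypotheses of Badiale and Pomponio the solutions form a continuous curve, for all $N$ and all subcritical $p$. Without their nondegeneracy condition there may be no bifurcating curve at all.

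\section{Introduction and Main Results}

When the linearization of an equation has no eigenvalues, classical bifurcation theory provides neither small solutions nor connected sets of them. A model problem is
\begin{equation}\label{eq}
-\Delta\psi-\lambda\psi=a(x)|\psi|^{p-1}\psi+b(x)|\psi|^{q-1}\psi,\qquad x\in\R^N,
\end{equation}
near $\lambda=0$, the bottom of the spectrum of $-\Delta$. Throughout the paper $N\ge1$, $a,b\in L^\infty(\R^N)$, $1<p<q<\infty$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. We put
$$\kappa=2\,\frac{q-p}{p-1}>0,\qquad d=2\,\frac{p+1}{p-1}-N>0 .$$
A \emph{solution} is a pair $(\lambda,\psi)$ with $\lambda<0$ and $\psi\in H^1\cap L^\infty$ satisfying \eqref{eq} weakly. Such a $\psi$ is $C^1$ and vanishes at infinity. A family of nontrivial solutions $(\lambda,\psi_\lambda)$, $\lambda_0<\lambda<0$, \emph{bifurcates from the origin} in a given norm if $\psi_\lambda\to0$ in that norm as $\lambda\to0$.

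Coefficients with a positive limit $A$ at infinity have been treated in two ways. Global variational methods recover compactness from a lower bound on $a-A$: see \cite{ZZ,ZZZ} for $a\ge A$, \cite{BaL} for an exponentially small negative part, and \cite{S} for related results. Perturbation methods rescale the problem and reduce it to finite dimension \cite{Ma,AB,BP,B,AM}.

The closest work is that of Badiale and Pomponio \cite{BP}. They take $a,b$ continuous and bounded, and $q\le\frac{N+2}{N-2}$ if $N\geq3$. They assume either that $a-A\in L^1$ and $\int(a-A)\neq0$ (put $\gamma=N$ in this case), or that $|x|^\gamma(a-A)\to L\ne0$ with $0<\gamma<N$. They also require $b\in L^{2N/(N+2)}$ and, if $\gamma\ge\kappa$, $b\in L^\beta$ for some $\beta\ge1$ with $N/\beta>\gamma-\kappa$. They obtain a bifurcating family and ask whether it is a curve \cite[Remark 1.4]{BP}. They prove that it is when $\gamma=N$ and either $N\le3$, $p\ge3$, or $N=1$, $p\ge2$. For $N\ge2$ this misses the whole range $p<1+4/N$ of bifurcation in $H^1$.

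For oscillating coefficients, homoclinic orbits of ordinary differential equations were found in \cite{STT} (almost periodic case) and \cite{ACM} (asymptotically periodic case). See \cite{AC} for a class of almost periodic equations in $\R^N$. The asymptotic analysis in \cite{HAY} indicates the difficulty at small $\lambda$: a periodic coefficient fixes the position of a solution only through exponentially small terms.

We use the following hypotheses.
\begin{description}
\item[$\bf(h_1)$] $a=a_\infty+a_0$ and $b=b_\infty+b_0$, all four terms are bounded, and $\int_{B_1(y)}(|a_0|+|b_0|)\to0$ as $|y|\to\infty$.
\item[$\bf(h_2)$] $a_\infty,b_\infty$ are periodic with respect to a common lattice $\Lambda$ of rank $N$, and the mean value $A$ of $a_\infty$ is positive.
\item[$\bf(h_3)$] $a_\infty,b_\infty$ are almost periodic in the sense of Bohr, and the mean value $A$ of $a_\infty$ is positive.
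\item[$\bf(h_4)$] Either $\gamma=N$, $a_0\in L^1$ and $L=\int a_0\ne0$, or $0<\gamma<N$ and $|x|^\gamma a_0(x)\to L\neq0$ at infinity. Moreover $\int_{B_R}|b_0|=o(R^{N+\kappa-\gamma})$ as $R\to\infty$.
\end{description}
The hypotheses of \cite[Theorems 1.1, 1.2]{BP} imply $\bf(h_1)$, $\bf(h_2)$ and, by H\"older's inequality, $\bf(h_4)$, with $a_\infty=A$ and $b_\infty=0$.

Let $U$ be the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\R^N)$, and set
$$\|u\|=\sup_{\R^N}\frac{|u|+|\nabla u|}{U}.$$
The first two theorems show that existence does not depend on $\bf(h_4)$.

\begin{Theorem}\label{T1}
Assume $\bf(h_1)$ and $\bf(h_2)$. There is $\lambda_0<0$ such that, for every $\lambda\in(\lambda_0,0)$, equation \eqref{eq} has a positive solution
\begin{equation}\label{profile}
\psi_\lambda(x)=(|\lambda|/A)^{\frac1{p-1}}\,u_\lambda\big(|\lambda|^{1/2}(x-y_\lambda)\big),
\end{equation}
where $y_\lambda\in\R^N$ and $\|u_\lambda-U\|\to0$ as $\lambda\to0$. This family bifurcates from the origin in $L^\infty$. It does so in $H^1$ if and only if $p<1+4/N$.
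\end{Theorem}

\begin{Theorem}\label{T2}
If $N\le2$, the same conclusions hold under $\bf(h_1)$ and $\bf(h_3)$.
\end{Theorem}

The next two theorems answer the question about curves.

\begin{Theorem}\label{T3}
Assume $\bf(h_1)$, $\bf(h_2)$ and $\bf(h_4)$. Then the family in Theorem \ref{T1} can be chosen with $y_\lambda=0$ and with $\lambda\mapsto\psi_\lambda$ continuous into $H^1\cap L^\infty$.
\end{Theorem}

\begin{Theorem}\label{T4}
Let $b=0$ and $0<\nu\le1$. There is a smooth positive $a$, tending to $1$ at infinity, with the following property. Let $\mathcal C$ be a set of nontrivial solutions, connected in $\R\times H^1$ or in $\R\times L^\infty$, on which $\lambda$ and $|\lambda|^{1-\nu d/2}\|\psi\|_2^2$ are bounded. Then $\sup_{\mathcal C}\lambda<0$.

If $\nu=1$, one can have in addition $a-1\in L^1$ and $\int(a-1)=0$.
\end{Theorem}

\begin{Remark}
For $\nu=1$ the bound in Theorem \ref{T4} is satisfied by all families of the form \eqref{profile}, and by those considered in \cite{BP}. So $L\ne0$ cannot be dropped from Theorem \ref{T3}. If $p<1+4/N$ we may take $\nu=2/d$. Then no continuous path of nontrivial solutions, of any sign or shape, tends to $(0,0)$ in $\R\times H^1$, although Theorem \ref{T1} gives a bifurcating family.
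\end{Remark}

\begin{Remark}
The ranges of $p$ are optimal. If $N\ge3$, $p\ge\frac{N+2}{N-2}$, $a=1$ and $b=0$, identity \eqref{poh} below excludes nontrivial solutions. If $p\ge1+4/N$, solutions with $\|\psi\|_\infty\le M$ satisfy
$$\|\nabla\psi\|_2^2\le C_M\int|\psi|^{2+4/N}\le C'_M\|\psi\|_2^{4/N}\|\nabla\psi\|_2^2,$$
so the nontrivial ones stay away from $0$ in $L^2$.

Some structure at infinity is also needed. If $b=0$ and $a=1+(1+\tanh x_1)e^{-x_2^2-\dots-x_N^2}$, testing with $\partial_1\psi$ gives $\int\partial_1a\,|\psi|^{p+1}=0$, hence $\psi=0$. For $N\ge2$ this $a$ has uniform mean value $1$. The same argument applies to $a=1$, $b=\tanh x_1$. We have not been able to decide whether Theorem \ref{T2} holds for $N\ge3$.
\end{Remark}

Multiplying $\psi$ by a constant, we assume from now on that $A=1$. As in \cite{AB,BP}, we put $\lambda=-\e^2$ and $\psi(x)=\e^{2/(p-1)}u(\e x)$. For positive $u$, equation \eqref{eq} becomes
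\begin{equation}\label{resc}
-\Delta u+u=a(x/\e)u^p+\e^\kappa b(x/\e)u^q .
\end{equation}
We reduce \eqref{resc} to finding a critical point of a function on $\R^N$. This function is real analytic, however rough $a$ and $b$ are. For Theorems \ref{T1} and \ref{T2} we do not expand it in $\e$, but study its level sets for each fixed $\e$.

Section 2 contains the reduction. Sections 3 and 4 prove Theorems \ref{T1} and \ref{T2}. Section 5 proves Theorems \ref{T3} and \ref{T4}.

\medskip\noindent{\bf Notation}
\begin{itemize}
\item $B_R(y)$ is an open ball, $B_R=B_R(0)$, and $T_\theta h=h(\cdot+\theta)$.
\item $G=(1-\Delta)^{-1}$, which is convolution with a positive $L^1$ kernel.
\item $H_*$ is total singular homology with coefficients in $\Z/2\Z$.
\item $c,C$ are positive constants whose values may vary.
\end{itemize}

\section{An analytic finite-dimensional reduction}

The scheme of this section is that of \cite{AB,AM}. We carry it out near an interior point of a cone of positive functions, where real powers are analytic. For this device see \cite{D}.

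We use the following known facts \cite{BL,K,AM}. The function $U$ is smooth, $U'(r)<0$ for $r>0$, $U\le Ce^{-|x|}$ and $|\nabla U|\le CU$. In particular $U(x+y)\le e^{C|y|}U(x)$. The kernel of $-\Delta+1-pU^{p-1}$ in $H^1$ is spanned by $\partial_1U,\dots,\partial_NU$.

Consider the complex Banach spaces
$$X=\{u\in C^1(\R^N):\|u\|<\infty\}\subset H^1,\qquad Y=\{h:h/U^p\in L^\infty\}.$$

\begin{Lemma}\label{L1}
$G:Y\to X$ is bounded. If $(h_n)$ is bounded in $Y$ and tends to $0$ in distributions, then $Gh_n\to0$ in $X$.
\end{Lemma}

\begin{proof}
For $s>1$ we have $(1-\Delta)U^s\le-(s-1)U^s+sU(0)^{s-1}U^p$. Applying $G$ and using $G(U^p)=U$, we get $G(U^s)\le C_sU$. Interior elliptic estimates then give
\begin{equation}\label{hol}
\|Gh\|_{C^{1,1/2}(B_1(x))}\le C\|h\|_Y\,U(x),
\end{equation}
which proves the first claim.

For the second, we may take $h_n$ real. Fix $s\in(1,p)$ and $R>0$. Then
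$$|G(h_n1_{\{|x|\ge R\}})|\le CU(R)^{p-s}\,U.$$
The functions $v_n=G(h_n1_{B_R})$ tend to $0$ pointwise, hence uniformly on $\overline B_R$ by \eqref{hol}. Outside this ball $(1-\Delta)v_n=0$ and $U$ is a supersolution. The maximum principle gives $\sup_{\R^N}|v_n|/U=\max_{\overline B_R}|v_n|/U\to0$. Since $R$ is arbitrary, $Gh_n/U\to0$ uniformly. Interpolation with \eqref{hol} gives the same for $\nabla Gh_n/U$.
\end{proof}

Let $M_0$ be the sum of the $L^\infty$ norms of $a_\infty,a_0,b_\infty,b_0$. Let $\mathcal K$ be the set of pairs $k=(\alpha,\beta)$ of real functions with $\|\alpha\|_\infty,\|\beta\|_\infty\le M_0$. We give it the weak-$*$ topology, in which it is compact and metrizable. Put $k_0=(1,0)$. For $k\in\mathcal K$ and $\|u-U\|<1/2$ define, with principal powers,
$$f(k,u)=\alpha u^p+\beta u^q,$$
$$J(k,u)=\frac12\int(\nabla u\cdot\nabla u+u^2)-\int\Big(\frac{\alpha u^{p+1}}{p+1}+\frac{\beta u^{q+1}}{q+1}\Big).$$
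By the binomial series, $f(k,\cdot)$ (with values in $Y$) and $J(k,\cdot)$ are holomorphic. For $z\in\mathbb C^N$ let
$$Z_i^z(x)=(x_i-z_i)e^{-(x-z)\cdot(x-z)},$$
an entire function of $z$ with values in $Y$. By symmetry, $\int UZ_i^0=0$ and $\int U\partial_jZ_i^0=-\int Z_i^0\partial_jU=c_*\delta_{ij}$, with $c_*>0$. We consider the system
\begin{equation}\label{aux}
u-Gf(k,u)-\sum_i\mu_iGZ_i^z=0,\qquad \int uZ_i^z=0\quad(1\le i\le N).
\end{equation}

\begin{Lemma}\label{L2}
There are $\sigma>0$, a closed convex neighbourhood $\mathcal N$ of $k_0$ in $\mathcal K$, and an open ball $\mathcal B$ about $(U,0)$ in $X\times\mathbb C^N$, such that the following hold for $k\in\mathcal N$ and $|z|<2\sigma$.
\begin{enumerate}
\item System \eqref{aux} has exactly one solution $(u,\mu)(k,z)$ in $\mathcal B$, and its linearization in $(u,\mu)$ is invertible there. The solution is continuous in $(k,z)$, holomorphic in $z$, and real for real $z$.
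\item The function $\phi(k,z)=J(k,u(k,z))$ is continuous, and holomorphic in $z$. If $z$ is real and $\nabla_z\phi(k,z)=0$, then $u(k,z)$ is a positive solution of $-\Delta u+u=f(k,u)$.
\item Fix $k$. For all sufficiently small real $z$ with $T_zk\in\mathcal N$, we have $T_zu(k,z)=u(T_zk,0)$ and $\phi(k,z)=\phi(T_zk,0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F(k,z;u,\mu)\in X\times\mathbb C^N$ be the left side of \eqref{aux}. It is holomorphic in $(z,u,\mu)$ and locally bounded, uniformly in $k$. It is continuous in $k$ by Lemma \ref{L1}.

The derivative $D_{(u,\mu)}F$ is continuous in $k$ in operator norm. Indeed, let $k_n\to k$ and $\|v_n\|\le1$. Along a subsequence $v_n$ converges locally uniformly. So $[D_uf(k_n,u)-D_uf(k,u)]v_n$ is bounded in $Y$ and tends to $0$ in distributions, and Lemma \ref{L1} applies. Thus $F$ and $D_{(u,\mu)}F$ are jointly continuous.

At $(k_0,0;U,0)$ we have $F=0$. There the derivative is a compact perturbation of the identity, by the Arzel\`a--Ascoli theorem and Lemma \ref{L1}. An element $(v,\xi)$ of its kernel satisfies
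$$(-\Delta+1-pU^{p-1})v=\sum_i\xi_iZ_i^0,\qquad\int vZ_i^0=0.$$
Testing with $\partial_jU$ gives $\xi=0$. So $v$ is a combination of the $\partial_jU$, and the constraints give $v=0$. The implicit function theorem, with parameter $(k,z)$, proves 1. Reality follows from uniqueness.

We choose $\mathcal B$ and $\sigma$ so small that the matrix $(\int u\,\partial_{x_j}Z_i^z)$ remains invertible. By \eqref{aux}, $D_uJ(k,u)[v]=\sum\mu_i\int Z_i^zv$. Differentiating the constraints, we find
$$\partial_{z_j}\phi=\sum_i\mu_i\int Z_i^z\,\partial_{z_j}u=\sum_i\mu_i\int u\,\partial_{x_j}Z_i^z .$$
So $\nabla_z\phi=0$ forces $\mu=0$. Since $u>U/2$ for real $z$, this proves 2.

Finally, $(T_zu(k,z),\mu(k,z))$ solves \eqref{aux} with parameters $(T_zk,0)$. As $z\to0$, the function $(1-\Delta)T_zu(k,z)$ stays bounded in $Y$ and tends to $(1-\Delta)u(k,0)$ in distributions. By Lemma \ref{L1}, the translated pair lies in $\mathcal B$ for small $z$. Uniqueness gives 3.
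\end{proof}

We apply this to
$$k_\e=\big(a(\cdot/\e),\e^\kappa b(\cdot/\e)\big),\qquad k_\e^\infty=\big(a_\infty(\cdot/\e),\e^\kappa b_\infty(\cdot/\e)\big).$$
Assume $\bf(h_1)$ and one of $\bf(h_2)$, $\bf(h_3)$. The averages of $a_\infty$ and of $|a_0|$ over large cubes tend to $1$ and $0$, uniformly in the position of the cube. Since step functions are dense in $L^1$,
\begin{equation}\label{unif}
T_\theta k_\e\to k_0,\quad T_\theta k_\e^\infty\to k_0\qquad\text{as }\e\to0,\text{ uniformly in }\theta\in\R^N.
\end{equation}
For small $\e$ we can therefore define, on all of $\R^N$,
$$\Phi_\e(\theta)=\phi(T_\theta k_\e,0),\qquad P_\e(\theta)=\phi(T_\theta k_\e^\infty,0).$$
Let $S=\{\theta\in\mathbb C^N:|\mathrm{Im}\,\theta|<\sigma\}$. We call a bounded holomorphic function on $S$ \emph{almost periodic on $S$} if its real translates form a precompact set for uniform convergence on $S$.

\begin{Theorem}\label{red}
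For all small $\e>0$ the following hold.
\begin{enumerate}
\item $\Phi_\e$ and $P_\e$ extend holomorphically to $S$, with bounds independent of $\e$.
\item $\Phi_\e-P_\e$ and its gradient tend to $0$ at infinity in $\R^N$.
\item $P_\e$ is $\e\Lambda$-periodic under $\bf(h_2)$, and almost periodic on $S$ under $\bf(h_3)$.
\end{enumerate}
If $\Phi_\e$ has a critical point in $\R^N$ for every small $\e$, then the conclusions of Theorem \ref{T1} hold.
\end{Theorem}

\begin{proof}
By Lemma \ref{L2}, $\Phi_\e(\theta+z)=\phi(T_\theta k_\e,z)$ for small real $z$. So $\Phi_\e$ is real analytic, and the identity persists for real $|z|<\sigma$. Used for complex $|z|<\sigma$, it defines the extension to $S$. The same applies to $P_\e$.

On the compact set $\mathcal N\times\{|z|\le\sigma\}$, both $\phi$ and $\nabla_z\phi$ are bounded and uniformly continuous. This gives 1. It gives 2 because $T_\theta(k_\e-k_\e^\infty)\to0$ weak-$*$ as $|\theta|\to\infty$. Periodicity is clear. Under $\bf(h_3)$ the translates of $k_\e^\infty$ are precompact in $L^\infty$, so uniform continuity gives 3.

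If $\nabla\Phi_\e(\theta_\e)=0$, put $u_\lambda=u(T_{\theta_\e}k_\e,0)$ and $y_\lambda=\theta_\e/\e$. Then $u_\lambda(\cdot-\theta_\e)$ is a positive solution of \eqref{resc}, and $u_\lambda\to U$ in $X$ by \eqref{unif}. This is \eqref{profile}. The claims about norms follow from $\|\psi_\lambda\|_2^2=\e^{d-2}\|u_\lambda\|_2^2$ and $\|\nabla\psi_\lambda\|_2^2=\e^{d}\|\nabla u_\lambda\|_2^2$, since $d>2$ exactly when $p<1+4/N$.
\end{proof}

\section{Bifurcation on a periodic background}

Here we prove Theorem \ref{T1}. If $P_\e$ is constant, then $\Phi_\e$ has a limit at infinity and hence an extremum; this observation is standard \cite{AM}. In general $\Phi_\e$ need not attain its extrema, and we use homology.

\begin{Lemma}\label{top}
Let $\Omega\ne\R^N$ be a nonempty open set, invariant under a lattice of rank $N$. Then $H_*(\Omega)$ is infinite-dimensional.
\end{Lemma}

\begin{proof}
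An infinite cyclic covering $W\to W'$ with generating deck transformation $t$ has the exact sequence \cite{Mi}
$$\cdots\to H_i(W)\xrightarrow{\,t_*-1\,}H_i(W)\to H_i(W')\to H_{i-1}(W)\xrightarrow{\,t_*-1\,}\cdots$$
Suppose $H_*(\Omega)$ is finite-dimensional, hence a finite set. Let $v_1,\dots,v_N$ be a basis of the lattice. Starting from $\Omega_0=\Omega$, we find integers $n_j\ge1$ such that
$$\Omega_j=\Omega/(\Z n_1v_1+\dots+\Z n_jv_j)$$
has finite homology and $H_j(\Omega_j)\ne0$.

Given $\Omega_{j-1}$, translation by $v_j$ permutes the finite set $H_*(\Omega_{j-1})$. So translation by some multiple $n_jv_j$ acts trivially. The exact sequence then gives $H_i(\Omega_j)\cong H_i(\Omega_{j-1})\oplus H_{i-1}(\Omega_{j-1})$, which completes the induction.

Thus $H_N(\Omega_N)\neq0$. But $\Omega_N$ is a proper open subset of an $N$-torus, so it is an $N$-manifold with no compact component. This is a contradiction.
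\end{proof}

We need two facts about analytic functions. A real analytic function takes finitely many values on any compact subset of its critical set \cite{SS}. A bounded semianalytic subset of $\R^N$ has finite-dimensional homology, by the triangulation theorem \cite{L}.

\begin{Lemma}\label{per}
Let $P:\R^N\to\R$ be real analytic and periodic with respect to a lattice of rank $N$. Let $\Phi\in C^2(\R^N)$ be such that $\Phi-P$ and $\nabla(\Phi-P)$ tend to $0$ at infinity. Then $\Phi$ has a critical point.
\end{Lemma}

\begin{proof}
Suppose not, and let $m=\max P$. If $\Phi\ge m$ somewhere, then $\Phi$ attains its supremum. Hence $\Phi<m$, and likewise $\Phi>\min P$. In particular $P$ is not constant. Choose $\delta>0$ such that $P$ has no critical value in $[m-4\delta,m)$. Then $\min P<m-4\delta$. Set
$$\Omega=\{P<m-3\delta\},\qquad V=\{\Phi<m-2\delta\},\qquad\Omega'=\{P<m-\delta\}.$$

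For each $s<m$, $|\nabla\Phi|$ is bounded away from $0$ on $\{m-3\delta\le\Phi\le s\}$. Indeed, a sequence in this set with $\nabla\Phi\to0$ would tend to infinity and produce a critical value of $P$ in $[m-3\delta,s]$. So the flow of the bounded field $-\nabla\Phi$ preserves $V$ and carries every compact set into $V$ in finite time. Hence $H_*(\R^N,V)=0$, and $\dim H_*(V)=1$. In the same way the flow of $-\nabla P$ shows that $H_*(\Omega)\to H_*(\Omega')$ is an isomorphism.

Take an open ball $B$ outside which $|\Phi-P|<\delta$. Then $\Omega\setminus\overline B\subset V\subset\Omega'\cup B$. So the composition
$$H_*(\Omega\setminus\overline B)\xrightarrow{\ i\ }H_*(\Omega)\cong H_*(\Omega')\xrightarrow{\ j\ }H_*(\Omega'\cup B)$$
has rank at most $1$. Let $B'$ be an open ball containing $\overline B$. Exactness and excision give
$$\dim\operatorname{coker}i\le\dim H_*\big(\Omega\cap B',(\Omega\cap B')\setminus\overline B\big),\qquad
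\dim\ker j\le\dim H_*(B,B\cap\Omega').$$
Both bounds are finite, because the sets involved are bounded and semianalytic. Therefore $\dim H_*(\Omega)\le\dim\operatorname{coker}i+\dim\ker j+1<\infty$, contrary to Lemma \ref{top}.
\end{proof}

Theorem \ref{T1} follows from Theorem \ref{red} and Lemma \ref{per}, applied to $\Phi_\e$ and $P_\e$.

\section{Bifurcation on an almost periodic background}

The critical values of $P_\e$ may now fill intervals, so the previous argument does not apply. We use the topology of the plane instead.

Recall that an almost periodic function $P$ is a uniform limit of trigonometric polynomials on $\R^N$. For each $\eta>0$, its $\eta$-almost periods (the real $\tau$ with $\sup|T_\tau P-P|<\eta$) are relatively dense, and they form an unbounded subset of each line through $0$. If $P$ is almost periodic on $S$, the supremum may be taken over $S$.

Steps 2 and 3 below are in the spirit of the results of Zorich and Dynnikov on open level lines of quasiperiodic functions; see \cite{DMN}.

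\begin{Lemma}\label{ap}
Let $N\le2$, and let $P$ be almost periodic on $S$ and real on $\R^N$. Let $\Phi\in C^2(\R^N)$ be such that $\Phi-P$ and $\nabla(\Phi-P)$ tend to $0$ at infinity. Then $\Phi$ has a critical point.
\end{Lemma}

\begin{proof}
Suppose not. As before, $P$ is not constant. If $N=1$, then $\Phi$ is monotone, so $P$ has a limit at $+\infty$ and must be constant, a contradiction. Let $N=2$.

\medskip\noindent{\bf Step 1.} \emph{All components of the sets $\{P>t\}$ and $\{P<t\}$ are unbounded.}

There are $|\tau_n|\to\infty$ with $T_{\tau_n}\Phi\to P$ locally uniformly. If some component were bounded, $T_{\tau_n}\Phi$ would have a local extremum in it for large $n$.

\medskip\noindent{\bf Step 2.} Call a continuous $\zeta:\R\to\R^2$ a \emph{quasi-line} of direction $v\ne0$ if $\zeta(s)-sv$ is bounded. \emph{Each component of $\{P>t\}$ or $\{P<t\}$ contains a quasi-line.}

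By symmetry, consider a component of $\{P>t\}$. For some $\eta>0$ it contains a component $W$ of $\{P>t+3\eta\}$. Choose a linear map $\omega:\R^2\to\R^n$ and a continuous $\Z^n$-periodic function $F$ with $|P-F\circ\omega|<\eta$. For a small $\rho>0$,
\begin{equation}\label{apx}
\operatorname{dist}(\omega\tau,\Z^n)\le2(n+2)\rho\quad\Longrightarrow\quad|T_\tau P-P|<3\eta\ \text{ on }\R^2.
\end{equation}
Since $W$ is unbounded and $\R^n/\Z^n$ is compact, there are $w_0,w_1,\dots\in W$ such that $\tau_j=w_j-w_0$ is unbounded and $\omega\tau_j\equiv r_j$ modulo $\Z^n$, with $|r_j|<\rho$.

On the span of the vectors $(\tau_j,r_j)\in\R^2\times\R^n$, the projection to $\R^n$ is not injective, for otherwise the $\tau_j$ would be bounded. Hence there are a set $I$ of at most $n+2$ indices and numbers $|t_j|\le1$ with
$$\sum_{j\in I}t_jr_j=0,\qquad v:=\sum_{j\in I}t_j\tau_j\ne0.$$
For each $l\in\Z$, pass from $(\lfloor lt_j\rfloor)_{j\in I}$ to $(\lfloor(l+1)t_j\rfloor)_{j\in I}$ by changing one coordinate at a time, each by at most $1$. Every vector $(m_j)$ met in this passage has $|m_j-lt_j|\le2$. So $\tau=\sum m_j\tau_j$ satisfies $|\tau-lv|\le C$ and the hypothesis of \eqref{apx}.

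Fix paths $\zeta_j$ in $W$ from $w_0$ to $w_j$, for $j\in I$. Consecutive points $w_0+\tau$ differ by some $\pm\tau_j$. They are joined by a translate of $\zeta_j$, which lies in $\{P>t\}$ by \eqref{apx}. Concatenating these paths gives a quasi-line through $w_0$.

\medskip\noindent{\bf Step 3.} Fix $\inf P<c_0<c_1<\sup P$. \emph{After a rotation, there is $R>0$ such that the component of $\{P>c_0\}$ containing a point $y$ lies in $\{|x_2-y_2|\le R/2\}$.}

Take a quasi-line in $\{P<c_0-\eta\}$, with $\eta>0$ small, and make its direction horizontal. Its translates by $\eta$-almost periods lie in $\{P<c_0\}$. For large $R$, every open horizontal strip of width $R/2$ contains one of them, and no path in $\{P>c_0\}$ can cross that strip.

In particular, each quasi-line in $\{P>c_0\}$ is horizontal and meets every vertical line.

\medskip\noindent{\bf Step 4.} Put $h_y(t)=P(y_1,y_2+t)$. \emph{There are $\delta\in(0,c_1-c_0)$ and a relatively dense set of points $y$ such that $P(y)>c_1$ and distinct critical values of $h_y$ on $[-R,R]$ differ by more than $\delta$.}

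Fix $y^0$ with $P(y^0)>c_1$. By Step 3, $h_{y^0}$ is not constant. Choose a compact rectangle $D\subset\{|\mathrm{Im}\,t|<\sigma\}$, with $[-R,R]$ in its interior, such that $h_{y^0}'\neq0$ on $\partial D$. Let
$$\mathcal T=\{y:\ \sup\nolimits_S|T_yP-T_{y^0}P|<\eta\}.$$
If $\eta$ is small, then for $y\in\mathcal T$ we have $P(y)>c_1$ and $h_y'\ne0$ on $\partial D$. By Rouch\'e's theorem, $h_y'$ has a fixed finite number of zeros in $D$, counted with multiplicity.

Choose $y^1\in\mathcal T$ maximizing the number of distinct critical values of $h_y$ on $D$. Suppose $T_yP$ is close enough to $T_{y^1}P$ on $S$; such $y$ are relatively dense. Then $y\in\mathcal T$, and by Hurwitz's theorem $h_y$ has a critical value near each critical value of $h_{y^1}$. By maximality it has no others. The claim follows.

\medskip\noindent{\bf Step 5.} \emph{Conclusion.}

Choose $y$ as in Step 4, with $|y_2|$ so large that $|\Phi-P|<\delta/4$ on $\{|x_2-y_2|\le R\}$. Move the origin to $y$, and write $h=h_y$. Let $\Omega$ be the component of $\{P>c_0\}$ containing $0$, and put
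$$m=\sup_\Omega P>c_0+\delta,\qquad\Sigma=\overline\Omega\cap\{x_1=0\}.$$
By Steps 2 and 3, for each $t\in(c_0,m)$ the set $\Omega\cap\{P>t\}$ contains a quasi-line, which meets the compact set $\Sigma$. So $P$ attains $m$ at a point of $\Sigma\cap\Omega$. Hence $m$ is a critical value of $h$ on $[-R,R]$, and there is none in $[m-\delta,m)$.

Put $t_0=m-\delta/2$. On $\partial\Omega$ we have $\Phi<t_0$. If $\Phi\ge m$ somewhere in $\Omega$, then $\Phi$ would attain its supremum over $\overline\Omega$ at an interior point. So $\Phi<m$ on $\overline\Omega$, and we can choose $t_1\in(t_0,m)$ with $\Phi<t_1$ on $\Sigma$.

There are $s_n\to+\infty$ such that $\Phi(\pm s_n,\cdot)\to h$ in $C^1[-R,R]$. Take $s=s_n$ with $n$ large. Then $\partial_2\Phi\ne0$ at those points of the compact set
$$K=\{|x_1|\le s,\ |x_2|\le R,\ t_0\le\Phi\le t_1\}$$
where $|x_1|=s$. Consider the field $\xi=\big((s^2-x_1^2)\partial_1\Phi,\ \partial_2\Phi\big)$. Its flow preserves the lines $x_1=\pm s$ and the strip between them. In that strip $\xi$ is bounded and $\xi\cdot\nabla\Phi\ge0$. On $K$ we have $\xi\cdot\nabla\Phi\ge c>0$.

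A quasi-line in $\Omega\cap\{P>m-\delta/4\}$ contains an arc joining the two lines within the strip. On this arc $\Phi>t_0$. Under the flow the arc stays in $\Omega$, and after a finite time it lies in $\{\Phi\ge t_1\}$. It still joins the two lines, so it meets $\Sigma$. This contradicts the choice of $t_1$.
\end{proof}

Theorem \ref{T2} follows from Theorem \ref{red} and Lemma \ref{ap}.

\section{Existence and nonexistence of continuous branches}

We first prove Theorem \ref{T3}. Put $W=U^{p+1}$, and consider the functions used in \cite{BP}:
$$\Gamma(z)=-\frac{L}{p+1}W(z)\quad(\gamma=N),\qquad
\Gamma(z)=-\frac L{p+1}\int\frac{W(x-z)}{|x|^{\gamma}}\,dx\quad(\gamma<N).$$
Analyticity turns convergence to $\Gamma$ into convergence with derivatives. This is why no lower bound on $p$ beyond $p>1$ is needed.

\begin{Lemma}\label{mel}
Assume $\bf(h_1)$, $\bf(h_2)$ and $\bf(h_4)$. As $\e\to0$, $\e^{-\gamma}\nabla\Phi_\e\to\nabla\Gamma$ in $C^1$ on a neighbourhood of $0\in\R^N$. Moreover $\nabla\Gamma(0)=0$, and $D^2\Gamma(0)$ is definite.
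\end{Lemma}

\begin{proof}
For complex $|z|<\sigma$ and $0\le t\le1$, let $u_t=u\big((1-t)k_\e^\infty+tk_\e,z\big)$. By the implicit function theorem it is $C^1$ in $t$, and $\int Z_i^z\partial_tu_t=0$. So $D_uJ$ vanishes on $\partial_tu_t$, and
\begin{equation}\label{env}
\Phi_\e(z)-P_\e(z)=-\int_0^1\!\!\int\Big(\frac{a_0(x/\e)u_t^{p+1}}{p+1}+\frac{\e^\kappa b_0(x/\e)u_t^{q+1}}{q+1}\Big)dx\,dt.
\end{equation}
Here $|u_t|\le Ce^{-|x|}$, and $u_t\to u(k_0,z)$ in $X$ uniformly in $t$. By $\bf(h_4)$ and dominated convergence,
$$\e^{\kappa-\gamma}\int|b_0(x/\e)|e^{-|x|}dx=\int_0^\infty e^{-r}\,\e^{N+\kappa-\gamma}\Big(\int_{B_{r/\e}}|b_0|\Big)dr\to0 .$$
Also $\e^{-\gamma}\int|a_0(x/\e)|e^{-|x|}dx\le C$. For continuous $w=O(e^{-|x|})$, the integral $\e^{-\gamma}\int a_0(x/\e)w$ tends to $Lw(0)$ if $\gamma=N$, and to $L\int|x|^{-\gamma}w$ if $\gamma<N$.

By \eqref{env}, the holomorphic functions $\e^{-\gamma}(\Phi_\e-P_\e)$ are thus uniformly bounded and converge pointwise on $\{|z|<\sigma\}$. Hence they converge locally uniformly with all derivatives. For small real $z$, Lemma \ref{L2} gives $u(k_0,z)=U(\cdot-z)$, so the limit there is $\Gamma$.

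By Cauchy's estimates, each derivative of $P_\e$ is bounded on $\R^N$ uniformly in $\e$. Derivatives of order $j\ge1$ are $\e\Lambda$-periodic with mean zero, so $\|D^jP_\e\|_\infty\le C_j\e\|D^{j+1}P_\e\|_\infty$. By iteration they are $O(\e^l)$ for every $l$. This proves the convergence.

As $\Gamma$ is radial, it remains to check that $\Delta\Gamma(0)\neq0$. The identity $\int(|\nabla U|^2+U^2)=\int U^{p+1}$ gives $U(0)>1$. Hence
$$\Delta W(0)=(p+1)U(0)^p\big(U(0)-U(0)^p\big)<0 .$$
If $\gamma<N$, integration by parts gives $\int|x|^{-\gamma}\Delta W=\gamma\int|x|^{-\gamma-1}W'(|x|)<0$. There is no boundary term at $0$, because $W'(r)=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a small closed ball about $0$. By Lemma \ref{mel}, for small $\e$ the function $\Phi_\e=\phi(k_\e,\cdot)$ is strictly convex or strictly concave on it. It has exactly one critical point $z_\e$ there, and $z_\e\to0$.

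Dilations act continuously on $L^1$, so $\e\mapsto k_\e\in\mathcal K$ is continuous. By uniqueness and compactness, $z_\e$ is continuous in $\e$. Hence $\e\mapsto u(k_\e,z_\e)$ is a continuous curve in $X$ of positive solutions of \eqref{resc}, and it tends to $U$. Undoing the scaling preserves continuity in $H^1\cap L^\infty$, since these functions are continuous and vanish at infinity.
\end{proof}

We turn to Theorem \ref{T4}, so $b=0$. For a nontrivial solution $(-\e^2,\psi)$ put
$$E=\e^2\|\psi\|_2^2,\qquad Q=\{x:|\psi(x)|^{p-1}\ge\e^2/3\}.$$

\begin{Lemma}\label{apriori}
There is $\delta_0\in(0,1/2]$ such that, if $a$ is smooth and
\begin{equation}\label{small}
|a-1|+|\nabla a|+|x\cdot\nabla a|\le\delta_0,
\end{equation}
then every nontrivial solution has the following properties.
\begin{enumerate}
\item $|\psi|^{p-1}\ge2\e^2/3$ at each positive local maximum of $|\psi|$. In particular $Q\ne\emptyset$.
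\item $\|\psi\|_\infty^{p-1}\le CE^{2/d}$ and $|\Delta\psi|\le CE^{2/d}|\psi|$.
\item $\int_{B_{1/\e}(x)}|\psi|^{p+1}\ge c\,\e^d$ for $x\in Q$, and $Q$ is covered by at most $CE\e^{-d}$ balls of radius $2/\e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\psi\in C^2$ and $a\le3/2$, the equation gives 1. Combining Pohozaev's identity with the equation tested against $\psi$, we get
\begin{equation}\label{poh}
E=\int\Big[\Big(\frac N{p+1}-\frac{N-2}2\Big)a+\frac{x\cdot\nabla a}{p+1}\Big]|\psi|^{p+1}.
\end{equation}
As $p$ is subcritical, $\int|\psi|^{p+1}\le CE$ if $\delta_0$ is small.

Let $M=\|\psi\|_\infty$. By 1, $|\Delta\psi|\le3M^{p-1}|\psi|$, and so $|\nabla\psi|\le CM^{(p+1)/2}$. Thus $|\psi|\ge M/2$ on a ball of radius $cM^{-(p-1)/2}$. This yields $M^{(p-1)d/2}\le CE$, which proves 2.

For $x\in Q$ let $u(y)=\e^{-2/(p-1)}\psi(x+y/\e)$, so that $|u(0)|\ge c$. Suppose $\int_{B_1}|u|^{p+1}\le1$. Then $u$ solves a linear equation whose potential is bounded in $L^s(B_1)$, with $s=\frac{p+1}{p-1}>N/2$. The De Giorgi--Moser local estimate gives $|u(0)|\le C\|u\|_{L^{p+1}(B_1)}$. So in all cases $\int_{B_1}|u|^{p+1}\ge c$, which is the first part of 3. The second part follows by taking a maximal $2/\e$-separated subset of $Q$.
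\end{proof}

We now construct $a$ as a sum of weak slopes on widely separated scales. Fix a smooth radial cutoff $\chi$, equal to $1$ on $B_3$ and supported in $B_4$. Let $\delta=1/(16N)$. For a sequence $1>\e_j\downarrow0$ define
$$\ell_j=\e_j^{-\nu},\qquad R_j=\e_j^{-1-(1-\nu)d-2\delta},\qquad\eta_j=\ell_j^{-N-1/4},\qquad s_j=\frac{\eta_j}{10R_j^2},$$
$$g_j(x)=\eta_j\arctan(x_1/\ell_j)\,\chi(x/R_j),\qquad a=1+\sum_{j\ge1}g_j .$$
Each $g_j$ is odd in $x_1$. The function $x\cdot\nabla g_j$ and the derivatives of $g_j$ of any fixed order are $O(\eta_j)$. Moreover
\begin{equation}\label{slope}
\partial_1g_j\ge s_j\ \text{ on }B_{3R_j},\qquad\partial_1g_j\ge\tfrac12\ell_j^{-N-5/4}\ \text{ on }B_{\ell_j}.
\end{equation}
We choose $\e_j$ decreasing so fast that $\sum(\eta_j+\e_j^{1/8})<\infty$, that \eqref{small} holds, and that
\begin{equation}\label{fast}
\sum_{i>j}\|\nabla g_i\|_\infty\le s_j/2,\qquad R_{j-1}^{N+1}\ell_j^{-1/4}\to0 .
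\end{equation}
Then $a$ is smooth and tends to $1$ at infinity. If $\nu=1$, then $\|g_j\|_1\le C\eta_jR_j^N=C\e_j^{1/8}$. In that case $a-1\in L^1$, and its integral vanishes by oddness.

Let $\mathcal C$ be as in Theorem \ref{T4}. From now on constants may depend on $\mathcal C$, but not on $j$. On $\mathcal C$ we have $\e\le C$ and $E\le C\e^{\nu d}$. By Lemma \ref{apriori}, $\psi$ and $\nabla\psi$ are uniformly bounded on $\mathcal C$.

\begin{Lemma}\label{barrier}
For large $j$, no element of $\mathcal C$ satisfies either of the following:
\begin{enumerate}
\item $\e\ge\e_j$ and $Q$ meets $\partial B_{R_j}$;
\item $\e=\e_j$ and $Q$ meets $\overline B_{R_j}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\e\ge\e_j$ and $w_j=\e_j^{-1-\delta}$. By Lemma \ref{apriori}, the set of radii $r$ with $\operatorname{dist}(\partial B_r,Q)\le w_j$ has measure at most $C\e_j^{-(1-\nu)d}w_j=o(R_j)$. Choose $r_1\in(R_j/4,R_j/2)$ and $r_2\in(2R_j,3R_j)$ outside this set.

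If $|y|=r_1$ or $|y|=r_2$, then $\Delta|\psi|\ge\frac12\e^2|\psi|$ weakly in $B_{w_j}(y)$. Compare $|\psi|$ with a multiple of $\sum_i\cosh(\e(x_i-y_i)/\sqrt2)$, and then use the interior gradient estimate on $B_1(y)$. This gives
$$|\psi(y)|+|\nabla\psi(y)|\le C\exp(-c\,\e_j^{-\delta}).$$
Let $D=B_{r_2}\setminus\overline B_{r_1}$ in case 1, and $D=B_{r_2}$ in case 2. Multiplying \eqref{eq} by $\partial_1\psi$ and integrating over $D$, we obtain
\begin{equation}\label{flux}
\Big|\int_D\partial_1a\,|\psi|^{p+1}\Big|\le C\int_{\partial D}(|\nabla\psi|^2+\psi^2)\le CR_j^{N-1}\exp(-c\,\e_j^{-\delta}).
\end{equation}

In both cases $D$ contains a ball of radius $1/\e$ centred in $Q$. By \eqref{slope} and Lemma \ref{apriori},
$$F_j:=\int_D\partial_1g_j\,|\psi|^{p+1}\ge c\,s_j\e_j^d .$$
By \eqref{fast}, the terms $g_i$ with $i>j$ contribute at most $F_j/2$ in absolute value to the first integral in \eqref{flux}.

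It remains to estimate the contribution of $g=\sum_{i<j}g_i$, which is supported in $B_{4R_{j-1}}\subset B_{\ell_j/4}$. In case 1 it is zero. In case 2 we have $|\Delta\psi|\le C\ell_j^{-2}|\psi|$. Put $I=\int_{B_{\ell_j}}|\psi|^{p+1}$. Interior estimates bound the $C^{1,1/2}(B_{1/2})$ norm of $\psi(\ell_j\,\cdot)$ by $C(\ell_j^{-N}I)^{1/(p+1)}$. So on $B_{\ell_j/2}$ the function $\partial_1|\psi|^{p+1}$ has $C^{1/2}$ seminorm at most $C\ell_j^{-N-3/2}I$. Since $\int g=0$, formulas \eqref{slope} and \eqref{fast} give
$$\Big|\int\partial_1g\,|\psi|^{p+1}\Big|=\Big|\int g\,\partial_1|\psi|^{p+1}\Big|\le CR_{j-1}^{N+1/2}\ell_j^{-N-3/2}I=o(F_j).$$

So for large $j$ the left side of \eqref{flux} is at least $F_j/4\ge c\,s_j\e_j^d$. Since $s_j$ and $R_j$ are fixed powers of $\e_j$, this contradicts \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Gradients are uniformly bounded on $\mathcal C$, so convergence in $H^1$ within $\mathcal C$ implies uniform convergence. We may therefore assume that $\mathcal C$ is nonempty and connected in $\R\times L^\infty$. The set
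$$\mathcal C_j=\Big\{(-\e^2,\psi)\in\mathcal C:\ \e\ge\e_j,\ \max_{\overline B_{R_j}}|\psi|^{p-1}\ge\e^2/3\Big\}$$
is closed in $\mathcal C$, and nonempty for large $j$.

For large $j$ it is also open. Indeed, at a point of $\mathcal C_j$, Lemma \ref{barrier} shows that $\e>\e_j$ and that the maximum is attained inside $B_{R_j}$. By Lemma \ref{apriori} this maximum is at least $2\e^2/3$. So both defining inequalities are strict.

Hence $\mathcal C_j=\mathcal C$, and $\lambda\le-\e_j^2$ on $\mathcal C$.
\end{proof}

\end{document}
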